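# Real nonlinear eigenvalues under antilinear symmetry: a proof with one contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dohnal and Siegl proved that an isolated simple eigenvalue of a closed operator $A$ continues to a branch of solutions of $A\psi-\varepsilon f(\psi)=\mu\psi$ when $f$ is locally Lipschitz. They also proved that a real eigenvalue stays real under an antilinear symmetry. Their proof nests two fixed point arguments and then follows the symmetry through both. We observe that the normalized problem is exactly equivalent to one equation $\psi=\psi_0+\varepsilon g(\psi)$, where $g$ is an explicit Lipschitz map containing neither $\mu$ nor $\varepsilon$. The Lipschitz estimate gives existence, uniqueness and the original remainder constants. Uniqueness holds without any restriction on $\mu$, and the symmetry statements follow from it.

## 1. The theorem

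Let $A$ be a closed, densely defined operator in a complex Hilbert space $H$. Put
$$D_j=\operatorname{Dom}(A^j),\qquad \|u\|_j=\sum_{k=0}^j\|A^ku\|.$$
Since $A$ is closed, each $D_j$ is complete. The following hypotheses are Assumption (I) of [DS].

**(H1)** For some $n\ge1$, $Y$ is a Banach space with $D_n\subset Y\subset D_{n-1}$, and there are $k_1,k_2>0$ with
$$\|u\|_{n-1}\le k_1\|u\|_Y\le k_2\|u\|_n\qquad(u\in D_n).$$

**(H2)** $\mu_0$ is an isolated eigenvalue of $A$ of algebraic multiplicity one; that is, its Riesz projection $P$ has rank one. The vectors $\psi_0,\psi_0^*$ satisfy
$$A\psi_0=\mu_0\psi_0,\qquad A^*\psi_0^*=\overline{\mu_0}\,\psi_0^*,\qquad \|\psi_0\|=\langle\psi_0,\psi_0^*\rangle=1.$$

**(H3)** $f$ maps $Y$ to $D_{n-1}$, and there are $L,r_L>0$ with
$$\|f(u)-f(v)\|_{n-1}\le k_1L\|u-v\|_Y$$
for all $u,v$ in the ball $U=\{u\in Y:\|u-\psi_0\|_Y<r_L\}$.

Write $B=A-\mu_0$, $Q=I-P$ and $\ell(u)=\langle u,\psi_0^*\rangle$, so that $\ell B=0$. For real $\varepsilon$ we seek $\mu\in\mathbb C$ and $\psi\in Y\cap D_1$ with
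$$A\psi-\varepsilon f(\psi)=\mu\psi,\qquad \ell(\psi)=1. \tag{1}$$

As shown in Section 3, $B$ maps $QD_1$ bijectively onto $QH=\ker\ell$, and its inverse is bounded from $QD_{n-1}$ to $D_n$. Let $c>0$ be any bound for this inverse, for example the constant $C_{\mu_0}$ of [DS]. Define $\nu\in\mathbb C$ and $\phi\in QD_1$ by
$$\nu=-\ell(f(\psi_0)),\qquad B\phi=\nu\psi_0+f(\psi_0),$$
and put
$$\alpha=k_1L\|P\|,\qquad \beta=k_2c\,\bigl(|\nu|+L\|Q\|\bigr).$$

**Theorem.** *Assume* (H1)–(H3).

**(a)** *For $\varepsilon=0$ the only solution of* (1) *is $(\mu_0,\psi_0)$. For $\varepsilon\ne0$ the substitution*
$$\mu=\mu_0+\varepsilon\nu+\varepsilon^2\sigma,\qquad \psi=\psi_0+\varepsilon\phi+\chi \tag{2}$$
*is a bijection between the solutions of* (1) *and the solutions $(\sigma,\chi)\in\mathbb C\times(Y\cap QD_1)$ of*
$$\begin{aligned}0&=\varepsilon\sigma+\ell\bigl(f(\psi)-f(\psi_0)\bigr),\\ QBQ\chi&=\varepsilon\bigl[(\nu+\varepsilon\sigma)(\varepsilon\phi+\chi)+Q\bigl(f(\psi)-f(\psi_0)\bigr)\bigr].\end{aligned} \tag{3}$$

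**(b)** *There is $\varepsilon_*>0$, given in* (10), *such that for $|\varepsilon|<\varepsilon_*$ problem* (1) *has exactly one solution in $\mathbb C\times U$.*

**(c)** *For this solution,*
$$\limsup_{\varepsilon\to0}|\sigma|\le\alpha\|\phi\|_Y,\qquad \limsup_{\varepsilon\to0}\varepsilon^{-2}\|\chi\|_Y\le\beta\|\phi\|_Y.$$

**(d)** *Let $J$ be a linear or antilinear isometry of $H$ such that $JD_1\subset D_1$, $AJ=JA$ on $D_1$, $f\circ J=J\circ f$ on $D_n$, and $J\psi_0=\psi_0$. Then this solution satisfies $J\psi=\psi$ for all $|\varepsilon|<\varepsilon_*$. If $J$ is antilinear, then $\mu$ is real.*

The main result of [DS] consists of its Theorem 3.1 (the branch and its expansion) and its Theorem 4.4 (reality and symmetry). Both are contained in the theorem above, with the same constants, and so is its Theorem 4.6 on linear symmetries. Section 5 gives the translation.

## 2. Earlier proofs and what is new

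Bifurcation from a simple eigenvalue is classical [CR, I]. Reality of the branch under $\mathcal{PT}$ symmetry was proved for a superconducting wire in [RSZ] and for a finite cubic lattice in [KPT]. The abstract theorem, for unbounded non-selfadjoint $A$ and merely Lipschitz $f$, is due to Dohnal and Siegl [DS].

Their proof solves system (3) by Lyapunov–Schmidt reduction. It finds $\chi$ for fixed $\sigma$, estimates the dependence of $\chi$ on $\sigma$, and then finds $\sigma$. Dohnal and Romani [DR] use the same nested scheme for problems that are also nonlinear in the spectral parameter. They remark that a joint fixed point argument for the two remainders is possible, but opt for the nested one. In [DS], [DR] and the later [DH], reality is obtained by checking that the construction can be carried out in the symmetric subspace. I know of no simpler proof of the general theorem in the literature.

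The new contribution is a proof in which the eigenvalue is never an unknown of the fixed point problem. The expansion (2) plays no part in the construction and is read off afterwards. This also distinguishes the proof from a joint iteration for $(\sigma,\chi)$, which retains both unknowns and both equations.

| | Proof in [DS] | Proof below |
|---|---|---|
| Fixed point arguments | Two, nested | One |
| Nonlinear estimates | Two self-mapping bounds, two contraction bounds, and the dependence of $\chi$ on $\sigma$ | One Lipschitz computation, (8)–(9) |
| Symmetry | Checked for $P$, $\nu$, $\phi$, the reduced inverse and both iterations | $J$ maps the solution to a solution |
| Uniqueness stated for | $\lvert\sigma\rvert\le r_1$, $\lVert\chi\rVert_Y\le r_2\varepsilon^2$ | All $\mu\in\mathbb C$ and all $\psi\in U$ |

Two ideas are borrowed. Eliminating the eigenvalue through a linear normalization is classical in *linear* perturbation theory, where it gives the Bloch or Riccati equation [B, S]. For diagonal matrices $A$ and linear $f$, our fixed point map is the one that Kenmoe, Kriemann, Smerlak and Zadorin [KKSZ] treat by the contraction principle. Deducing symmetry from uniqueness is also standard, and [KPT] uses it after a two-stage reduction.

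Beyond the basic properties of closed operators and resolvents, we use only Banach's contraction principle: a strict contraction of a nonempty complete metric space into itself has exactly one fixed point.

## 3. The reduced resolvent

The linear facts we need are standard [K, §III.6], and [DS] uses them too. We include their proof for completeness.

Take a circle centred at $\mu_0$ with no other point of the spectrum on or inside it, and let $R(z)=(A-z)^{-1}$. By definition, $P$ is the mean value of $(\mu_0-z)R(z)$ over this circle. Let $S$ be the mean value of $R(z)$. We have
$$BR(z)=I-(\mu_0-z)R(z),$$
and the same formula holds for $R(z)B$ on $D_1$. Averaging, and using that $B$ is closed, gives
$$SH\subset D_1,\qquad BS=Q,\qquad SB=Q\ \text{ on }D_1.$$

Next, $R(z)\psi_0=(\mu_0-z)^{-1}\psi_0$ and $\ell R(z)=(\mu_0-z)^{-1}\ell$. Hence $P\psi_0=\psi_0$, $\ell P=\ell$ and $\ell S=0$. Since $P$ has rank one, $Pu=\ell(u)\psi_0$. In particular $\|\ell\|=\|P\|$ and $QH=\ker\ell$. For $u,w\in\ker\ell$ we conclude that
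$$u\in D_1\ \text{ and }\ Bu=w\quad\Longleftrightarrow\quad u=Sw. \tag{4}$$

Finally, $Q$ commutes with $A$, so $\|Qu\|_j\le\|Q\|\,\|u\|_j$. The identity $AS=\mu_0S+Q$ then shows, by induction on $j$, that $S$ is bounded from $D_j$ to $D_{j+1}$. Thus the constant $c$ exists.

## 4. Proof of the theorem

### Step 1. Eliminating the eigenvalue: part (a)

For $u\in Y$ with $\ell(u)=1$, define
$$m(u)=-\ell(f(u)),\qquad F(u)=f(u)+m(u)\,u,\qquad g(u)=SF(u).$$
Thus $F(u)$ is the projection of $f(u)$ onto $\ker\ell$ along $u$ itself. Since $F(u)\in D_{n-1}\cap\ker\ell$, we have $g(u)\in D_n\cap\ker\ell$. Note that $m(\psi_0)=\nu$ and $g(\psi_0)=\phi$.

Applying $\ell$ to (1) gives $\mu=\mu_0+\varepsilon m(\psi)$. With this value of $\mu$, the equation reads $B(\psi-\psi_0)=\varepsilon F(\psi)$. By (4), for $\psi\in Y$ with $\ell(\psi)=1$, problem (1) is therefore equivalent to
$$\boxed{\ \psi=\psi_0+\varepsilon g(\psi),\qquad \mu=\mu_0+\varepsilon m(\psi).\ } \tag{5}$$

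This settles the case $\varepsilon=0$. For $\varepsilon\neq0$, in the variables (2), it becomes
$$\varepsilon\sigma=m(\psi)-m(\psi_0),\qquad \chi=\varepsilon\bigl(g(\psi)-g(\psi_0)\bigr). \tag{6}$$
Since $F(u)=Qf(u)+m(u)(u-\psi_0)$, we have
$$F(u)-F(v)=Q\bigl(f(u)-f(v)\bigr)+m(u)(u-v)+\bigl(m(u)-m(v)\bigr)(v-\psi_0). \tag{7}$$
The first equations of (3) and (6) both say that $m(\psi)=\nu+\varepsilon\sigma$. Given this, the second equations are equivalent, by (4) and by (7) with $u=\psi$, $v=\psi_0$.

### Step 2. The contraction: part (b)

Give $D_n$ the norm $\|u\|_*=(k_2/k_1)\|u\|_n$, so that $\|u\|_Y\le\|u\|_*$. Put
$$V=\{u\in D_n\cap U:\ell(u)=1\},\qquad d(u)=\|u-\psi_0\|_Y.$$
For $u,v\in V$, (H3) gives
$$|m(u)-m(v)|\le\alpha\|u-v\|_Y. \tag{8}$$
In the norm $\|\cdot\|_{n-1}$, the three terms of (7) are therefore at most $k_1\|u-v\|_Y$ times $L\|Q\|$, $|\nu|+\alpha d(u)$ and $\alpha d(v)$, respectively. Applying $S$ gives
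$$\|g(u)-g(v)\|_*\le\bigl[\beta+k_2c\,\alpha\,\bigl(d(u)+d(v)\bigr)\bigr]\,\|u-v\|_Y. \tag{9}$$

Define
$$\Lambda=\beta+2k_2c\,\alpha r_L,\qquad M=\|\phi\|_*+\Lambda r_L,\qquad \varepsilon_*=r_L/M. \tag{10}$$
By (9), in the norm $\|\cdot\|_*$ the map $g$ is $\Lambda$-Lipschitz on $V$ and bounded there by $M$.

Let $|\varepsilon|<\varepsilon_*$, so that $|\varepsilon|M<r_L$ and $|\varepsilon|\Lambda<1$. The set
$$K=\{u\in D_n:\ \ell(u)=1,\ \|u-\psi_0\|_*\le|\varepsilon|M\}$$
is nonempty, closed in $D_n$, and contained in $V$. The map $u\mapsto\psi_0+\varepsilon g(u)$ is a strict contraction that sends all of $V$ into $K$. It therefore has exactly one fixed point in $V$, and this point lies in $K$.

Every solution $\psi\in U$ of (5) lies in $V$, because $g$ takes values in $D_n$. Since (5) determines $\mu$ from $\psi$, part (b) follows.

### Step 3. The remainders: part (c)

As $\varepsilon\to0$ we have $d(\psi)\le|\varepsilon|M\to0$. By (5) and (9),
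$$\frac{d(\psi)}{|\varepsilon|}=\|g(\psi)\|_Y\longrightarrow\|\phi\|_Y.$$
Inserting (8) and (9) in (6) gives
$$|\sigma|\le\alpha\,\frac{d(\psi)}{|\varepsilon|},\qquad \frac{\|\chi\|_Y}{\varepsilon^2}\le\bigl[\beta+k_2c\,\alpha\,d(\psi)\bigr]\frac{d(\psi)}{|\varepsilon|}.$$
Letting $\varepsilon\to0$ proves (c).

### Step 4. Symmetry: part (d)

For $\lambda\in\mathbb C$, write $\lambda'=\lambda$ if $J$ is linear and $\lambda'=\overline\lambda$ if $J$ is antilinear. Applying $J$ to $A\psi_0=\mu_0\psi_0$ gives $\mu_0'=\mu_0$, so $J$ commutes with $B$. Hence $J$ maps $\operatorname{Ran}B=\ker\ell$ into itself. It also fixes $\psi_0$ and maps $D_n$ isometrically into $D_n$. Therefore $JK\subset K$.

Applying $J$ to (1) now shows that $(\mu',J\psi)$ is a solution in $\mathbb C\times U$. By (b), $\mu'=\mu$ and $J\psi=\psi$. ∎

## 5. The statements of Dohnal and Siegl

**Existence, uniqueness and expansion** ([DS, Theorem 3.1]). That theorem asserts the representation in (a). It also asserts that, for
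$$r_1>\alpha\|\phi\|_Y,\qquad r_2>\beta\|\phi\|_Y$$
and small $\varepsilon$, system (3) has a unique solution with $|\sigma|\le r_1$ and $\|\chi\|_Y\le r_2\varepsilon^2$. At $\varepsilon=0$ the variable $\sigma$ drops out, and we set it to $0$.

By (c), there is $\varepsilon_0\in(0,\varepsilon_*]$ such that our solution obeys these bounds for $|\varepsilon|<\varepsilon_0$. Decrease $\varepsilon_0$ so that $\varepsilon_0\|\phi\|_Y+r_2\varepsilon_0^2<r_L$. Then any solution obeying the bounds has $\psi\in U$, so it equals ours by (b).

**Antilinear symmetry** ([DS, Theorem 4.4]). Here $\mathcal C$ is an antilinear isometric involution commuting with $A$ and $f$, the eigenvalue $\mu_0$ is real, and $\psi_0$ is chosen with $\mathcal C\psi_0=\psi_0$. Part (d) with $J=\mathcal C$ gives $\mu\in\mathbb R$ and $\mathcal C\psi=\psi$ on the whole interval $|\varepsilon|<\varepsilon_0$.

**Linear symmetry** ([DS, Theorem 4.6]). Here $\Sigma$ is a selfadjoint linear involution commuting with $A$ and $f$, and $f$ is odd. Since $\ker B=\mathbb C\psi_0$, we have $\Sigma\psi_0=\varkappa\psi_0$ with $\varkappa=\pm1$. Part (d) with $J=\varkappa\Sigma$ gives $\Sigma\psi=\varkappa\psi$.

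## 6. Two remarks

**Unused hypotheses.** The proof uses neither the completeness of $Y$ nor the identity $J^2=I$. The inner product enters only through the functional $\ell$. The theorem therefore holds with the same proof in a complex Banach space $H$, taking for $\ell$ the bounded functional with $\ell B=0$ and $\ell(\psi_0)=1$.

**One fixed point equation must remain.** Let $G$ be any map of a complex Hilbert space $X$ into itself that is Lipschitz near $0$. Take
$$H=Y=\mathbb C\oplus X,\qquad A=0\oplus I,\qquad \psi_0=\psi_0^*=(1,0),\qquad f(t,x)=(0,G(x)).$$
The hypotheses hold with $n=1$ and $\mu_0=0$, and (1) says that $\mu=0$, $\psi=(1,x)$ and $x=\varepsilon G(x)$. So every proof of the theorem must solve an arbitrary equation of this form for small $\varepsilon$. Step 1 shows that the general problem is itself a single equation of this form, in the space $D_n\cap\ker\ell$.
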